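\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mc}{\mathcal}
\newcommand{\Ps}{\mathcal{P}_{\rm sr}}

\begin{document}
\title{Optimal Power Suppression at Large Scales from the Onset of Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In string models such as Fibre Inflation, a steep wall in the potential
gives a fast-roll stage which can suppress the power of the cosmic microwave
background at large angular scales. The magnitude and duration of this effect
have been computed for particular walls and equations of state. We find their
optimal relation over all single-field histories with vacuum initial
conditions, at linear order in the fluctuations and with no expansion in the
departure from slow-roll. The last stage of inflation fixes all band-limited
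moments of the inverse power spectrum, and we prove that it places no other
restriction on how low the spectrum can be. If scale-invariant slow-roll begins
when $aH=k_0$, the largest fractional loss that can be shared by all modes
$k<K$ is $1-\lambda_1(K/k_0)$, with $\lambda_1$ the first odd prolate
spheroidal eigenvalue. This is $64\%$ for $K=2k_0$, $8.8\%$ for $K=4k_0$ and
$0.012\%$ for $K=8k_0$. Canonical scalar potentials come arbitrarily close to
these values. We also obtain the optimum in the presence of a tilt and of a
residual fast-roll velocity, a variational formula for the lowest attainable
band power, and closed-form limits on the Sachs-Wolfe multipoles. The limits
apply to Fibre Inflation whatever the form of its wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The anisotropies of the cosmic microwave background (CMB) are well described
by the nearly scale-invariant spectrum of slow-roll inflation. At the largest
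angles, however, the measured power falls somewhat short of this prediction.
The statistical significance is modest \cite{Planck,UTS}, but a primordial
deficit would be a record of what preceded the observed e-foldings.

The usual explanation is an early stage of fast-roll \cite{CPKL}. Cicoli,
Downes and Dutta \cite{CDD}, and independently Pedro and Westphal \cite{PW},
looked for this stage in Fibre Inflation \cite{CBQ}, whose plateau ends on an
exponential wall. Ref.~\cite{CDD} related the sharpness of the transition to
the steepness of the wall, and illustrated the magnitude and duration of the
power loss at three points in parameter space. The wall comes from an estimate
of string loop effects, so one would like conclusions which do not depend on
its form.

Later work has greatly enlarged the set of examples. The most systematic
treatment \cite{JEI} matches successive stages of constant equation of state.
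Fibre Inflation has been fitted to CMB data \cite{CDV}, and analytic templates
now include spatial curvature \cite{TV}. In another line of work the spectrum
is written in terms of a Jost function \cite{HHJ,MH}, and the effect of
fast-roll is computed in the Born approximation \cite{BVS}. There are also
limits on the growth and the sharpness of peaks in the spectrum \cite{BCP,IL}.
To our knowledge none of these works answers the following question. Given the
last stage of inflation, what is the largest power loss that \emph{any} earlier
stage can produce?

In this paper we answer it for a single field that starts in the vacuum. Let
slow-roll begin when $aH=k_0$, and let $\Ps$ be the spectrum it would give had
it lasted forever. For scale-invariant $\Ps$ we shall prove that
\be
\inf_{\rm histories}\ \sup_{0<k<K}\ \frac{\mc P(k)}{\Ps(k)}=\lambda_1(K/k_0)\,,
\label{main}
\ee
where $\lambda_0>\lambda_1>\dots$ are the eigenvalues of the concentration
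problem of Slepian and Pollak \cite{SP}, and the infimum is over histories in
which the inflaton rolls monotonically. We find the corresponding optimum for
any tilt, and for a wider class of histories in which the field may start from
rest, climb, or keep part of its fast-roll velocity. Both results follow from
an exact sum rule for $1/\mc P$ and from its converse.

The mathematical tools are classical. That a potential on a finite interval
fixes band-limited moments of the spectral measure is the basis of the inverse
theories of Krein and de Branges \cite{Den,dB}, and our contour argument uses
the easy half of the local Borg-Marchenko theorem \cite{Simon,Ben}. What is new
here is the solution of the extremal problem for the inflationary spectrum,
and the limits on the CMB which follow.

Sec.~\ref{sec:primer} sets up the perturbations as a scattering problem, and
Sec.~\ref{sec:fibre} recalls what we need of Fibre Inflation. The results are
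derived in Sec.~\ref{sec:low}, and their scope is discussed in
Sec.~\ref{sec:disc}.

\section{A Scattering Primer}
\label{sec:primer}

We consider a canonical scalar in a spatially flat universe and set $M_P=1$.

\subsection{Evolution of the background}

Let $x=\tau_e-\tau\geq0$ be the conformal time remaining before the moment
$\tau_e$ at which the spectrum is evaluated. Large $x$ is the past, and a prime
denotes $d/dx$. With $z=-a\dot\phi/H$ and $\epsilon=z^2/2a^2$, the field
equations are
\be
(1/a)'=H\,,\qquad H'=\frac{z^2H^2}{2a}\,,\qquad \phi'=zH\,,\qquad
V=(3-\epsilon)H^2\,.
\label{bg}
\ee
We write $z_e=z(0)>0$. The fluctuations feel the background through
\be
U\equiv\frac{z''}{z}=a^2H^2\left[2-7\epsilon+2\epsilon^2-(3-\epsilon)
\left(\frac{V_{\phi\phi}}{V}+\frac{2\dot\phi}{H}\frac{V_\phi}{V}\right)\right],
\label{U}
\ee
which remains finite when $\dot\phi$ vanishes.

Every smooth $z>0$ on a finite interval $[0,X]$ comes from some potential. To
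see this, put $a=a_e\hat a$ and $H=\hat H/a_e$, with $\hat a(0)=1$ and
$\hat H(0)>0$ fixed. The first two equations in \eqref{bg} become
$(1/\hat a)'=\hat H$ and $\hat H'=z^2\hat H^2/(2a_e^2\hat a)$. For large $a_e$
the solution exists on $[0,X]$, is close to the one with constant $\hat H$, and
has $\epsilon\ll1$. Since $\phi'>0$, the last equation in \eqref{bg} then
defines a smooth positive function $V(\phi)$. Raising $a_e$ lowers the tensor
amplitude and leaves the scalar spectrum unchanged.

\subsection{The curvature perturbations}

The Mukhanov-Sasaki mode function is $f(x,k)/\sqrt{2k}$, where
\be
f''+(k^2-U)f=0\,.
\label{MS}
\ee
By a \emph{history} we mean a real, piecewise continuous $U$ on some interval
$[0,X]$, with the vacuum data $f=e^{ikX}$ and $f'=ik\,e^{ikX}$ at $X$.
Equivalently, $U$ is continued by zero and $f$ is its Jost solution. A history
is \emph{regular} if $z>0$ throughout and $z'(X)=0$. The Bunch-Davies state in
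an infinite past is the limit $X\to\infty$.

The dimensionless curvature spectrum is $\mc P=k^2|f(0,k)|^2/(4\pi^2z_e^2)$,
which we extend to an even function of $k$. It is more useful to work with
\be
\omega(k)\equiv\frac{1}{|f(0,k)|^2}=\frac{k^2}{4\pi^2z_e^2\,\mc P(k)}\,,
\qquad\quad m(k)\equiv\frac{f'(0,k)}{f(0,k)}\,.
\label{omega}
\ee
We shall use three standard facts of scattering theory \cite{CS}.
\begin{itemize}
\item[(F1)] For real $k\neq0$, $m$ is continuous and
${\rm Im}\,m=k\,\omega$.
\item[(F2)] In ${\rm Im}\,k>0$, $m$ is analytic except at finitely many bound
states $k=i\kappa_j$, where $m\simeq-\gamma_j/(k^2+\kappa_j^2)$ with
$\gamma_j>0$. At $k=0$ it has at most a simple pole. For a regular history
$f(x,0)\propto z(x)$ has no zeros, so there are no poles and $m(0)=z'(0)/z_e$.
\item[(F3)] If $U$ is integrable, then at fixed $x$ one has
$e^{-ikx}f=1+O(1/k)$ and $e^{-ikx}f'=ik+O(1)$ as $|k|\to\infty$ in
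${\rm Im}\,k\geq0$.
\end{itemize}

\section{Fibre Inflation}
\label{sec:fibre}

\subsection{The potential}

Up to $O(\delta)$ shifts of the first three coefficients, the potential studied
in \cite{CDD} is
\be
V=\frac{m_\phi^2}{4}\left[3-4e^{-\phi/\sqrt3}+e^{-4\phi/\sqrt3}
+\frac{\delta}{1+n}\,e^{2(1+n)\phi/\sqrt3}\right],\qquad
\delta\propto g_s^{4(1+n/3)}\,.
\label{V}
\ee
The last term is the wall, and $n\geq0$ parameterizes our ignorance of it. For
$n>n_c=3/\sqrt2-1$ the descent from the wall is dominated by kinetic energy. The number of
e-foldings below the inflection point which separates the wall from the plateau
scales as
\be
N\propto g_s^{-k_2}\,,\qquad k_2=\frac{4(1+n/3)}{3+2n}\,.
\label{Ngs}
\ee

\subsection{The slow-roll stage}

Once $\epsilon$ and $V_{\phi\phi}/V$ are small and slowly varying, \eqref{U}
takes the familiar form
\be
U_\nu=\frac{\nu^2-\frac14}{(x+x_e)^2}\,,\qquad n_s=4-2\nu\,,
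\ee
where $x_e\simeq1/(aH)$ at $\tau_e$. We assume $\nu>1$. Let this stage occupy
$0\leq x\leq L$ and define its onset scale by $k_0=1/(L+x_e)$. The frozen
spectrum corresponds to $x_e\to0$, in which case $L=1/k_0$. Departures from
$U_\nu$ are included in Sec.~\ref{sec:sigma}.

The solutions of $z''=U_\nu z$ with $z(0)=z_e$ are
\be
z_\beta=z_\nu\left(1+\beta\int_0^x\frac{dy}{z_\nu^2}\right),\qquad
z_\nu=z_e\left(1+\frac{x}{x_e}\right)^{\frac12-\nu}.
\label{zbeta}
\ee
The term in $\beta$ is the velocity left over from fast-roll. It decays roughly
as $a^{-3}$ and does not affect $U$ \cite{Wands}. We therefore distinguish two
classes:
\begin{itemize}
\item[(A)] all histories with $U=U_\nu$ on $[0,L]$;
\item[(B)] regular histories with $z=z_\nu$ on $[0,L]$.
\end{itemize}
In class B the field rolls monotonically and is on the slow-roll attractor from
the onset. Class A also allows a residual velocity, a release from rest as in
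\cite{CDD}, and a climbing phase \cite{DKPS}.

Had $U=U_\nu$ held at all times, the Bunch-Davies mode would be
$f_\nu\propto\sqrt{x+x_e}\,H^{(1)}_\nu(k(x+x_e))$, which gives
\be
m_\nu=\frac{z_\nu'(0)}{z_e}
+k\,\frac{H^{(1)}_{\nu-1}(kx_e)}{H^{(1)}_\nu(kx_e)}\,,\qquad
\mc P_\nu=\frac{k^3x_e}{8\pi z_e^2}\,\big|H^{(1)}_\nu(kx_e)\big|^2\,.
\ee
Properties (F1) and (F3) hold for this \emph{pure power law}. The Hankel
function has no zeros in the closed upper half plane, so $m_\nu$ has no poles,
and $m_\nu(k)=z_\nu'(0)/z_e+O(k^2)$.

For $kx_e\to0$ the spectrum reduces to $\Ps=\mc A\,|k|^{3-2\nu}$, which
defines $\mc A$. By Nicholson's formula \cite{Watson}, $y|H^{(1)}_\nu(y)|^2$
decreases with $y$ and $y^{2\nu}|H^{(1)}_\nu(y)|^2$ increases.\footnote{For the
second statement, write the formula as $y^{2\nu}|H^{(1)}_\nu|^2=
\frac{4}{\pi^2}\int_0^\infty K_0(2\xi)\,[(s+\xi)^{2\nu}+(s-\xi)^{2\nu}]\,
d\xi/s$ with $s=\sqrt{y^2+\xi^2}$. The integrand increases with $s$ when
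$\nu\geq1$.} Hence
\be
\mc P_\nu\geq\Ps\,,\qquad k^2/\mc P_\nu\ \text{increases with }|k|\,,\qquad
|f_\nu|\ \text{decreases with }x\,.
\label{mono}
\ee

\section{Low Power at Large Scales}
\label{sec:low}

\subsection{A sum rule}

Let $\mc B_L$ be the space of band-limited functions
$G(k)=\int_{-L}^Le^{ikt}\,\xi(t)\,dt$ with $\xi$ square integrable. These are
the entire functions of exponential type at most $L$ which are square integrable
on the real axis. Integrals over $k$ without limits run over the whole axis.

\medskip
\noindent\textbf{Result I.} \emph{Consider two histories with the same $z_e$ and
the same $U$ on $[0,L]$. Let the second be regular or the pure power law. Then}
\be
\int|G|^2\,\omega_1\,dk\leq\int|G|^2\,\omega_2\,dk
\qquad\text{\emph{for all odd }}G\in\mc B_L\,.
\label{sumA}
\ee
\emph{If the first is regular, then for all $G\in\mc B_L$}
\be
\int|G|^2\,(\omega_1-\omega_2)\,dk
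=\pi\,|G(0)|^2\,\frac{z_1'(0)-z_2'(0)}{z_e}\,.
\label{sumB}
\ee

To prove this, note that the Wronskian of $f_1$ and $f_2$ is constant on
$[0,L]$. Evaluating it at $x=L$ and using (F3) gives
\be
m_1-m_2=\frac{(f_1'f_2-f_2'f_1)|_{x=L}}{f_1(0,k)f_2(0,k)}=e^{2ikL}\,O(1)
\ee
at large $|k|$ in the closed upper half plane. The entire function
$M(k)=G(k)\overline{G(\bar k)}$ equals $|G|^2$ on the real axis. By the
Riemann-Lebesgue lemma, $e^{2ikL}M\to0$ uniformly as $|k|\to\infty$ in the same
half plane. We may therefore integrate $M\,(m_1-m_2)/k$ along the real axis,
pass above the origin, and close the contour at infinity. By (F1) and (F2) the
imaginary part of the result is
\be
\int|G|^2(\omega_1-\omega_2)\,dk=\pi M(0)\,[m_1(0)-m_2(0)]
+\pi\sum_j\frac{\gamma_j}{\kappa_j^2}\,{\rm Re}\,M(i\kappa_j)\,,
\ee
where the sum is over the bound states of the first history. For a regular
history there are none, which gives \eqref{sumB}. For odd $G$ we have
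$M=O(k^2)$, so the origin does not contribute even if $m_1$ has a pole there.
Moreover $M(i\kappa)=-|G(i\kappa)|^2$, which gives \eqref{sumA}. The proof of
\eqref{sumA} uses only that $m_2$ obeys (F1), comes from an integrable $U$, has
no poles and is bounded near $k=0$.

Comparing with the pure power law and using \eqref{mono}, we obtain
\be
\int\frac{k^2|G|^2}{\mc P}\,dk\leq\int\frac{k^2|G|^2}{\Ps}\,dk\qquad
\begin{cases}\text{for odd }G\in\mc B_L&\text{in class A},\\
\text{for all }G\in\mc B_L&\text{in class B}.\end{cases}
\label{master}
\ee
By Fatou's lemma \eqref{master} survives pointwise limits of $\mc P$. It
therefore holds for the Bunch-Davies state in an infinite past, and for the
frozen spectrum.

One consequence is immediate. If $\mc P\leq\Ps$ at all $k$, then \eqref{master}
forces $\mc P=\Ps$. A loss of power must thus be accompanied by an excess at
other scales, as in the examples of \cite{CDD,JEI}. In particular, no history
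in class A reproduces exactly the sharp or exponential cut-offs used as
templates in data analysis \cite{Planck,UTS}.

\subsection{The attainable spectra}

We now show that the sum rule is the only obstacle to losing power. Fix a
smooth $z>0$ on $[0,L]$, and call \emph{extension} any smooth regular history
which coincides with it there. By \eqref{sumB} the quadratic form
\be
Q(G)=\int|G|^2\,\omega\,dk\,,\qquad G\in\mc B_L\,,
\ee
is the same for all extensions. By Sec.~\ref{sec:primer}, each extension is
realized by a canonical scalar potential.

\medskip
\noindent\textbf{Result II.} \emph{(i) Let $\theta\geq0$ be even, continuous and
compactly supported. If an extension has $\omega\geq\theta$, then
$\int\theta|G|^2dk\leq Q(G)$ on $\mc B_L$. Conversely, if this inequality is
strict for all $G\neq0$, then some extension has $\omega>\theta$ everywhere.}

\emph{(ii) Let $w\geq0$ be even and nonzero, with $k^2w$ integrable, and let
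$\mc P_*$ be the spectrum of any one extension. Then}
\be
\inf_{\rm extensions}\int w\,\mc P\,dk=\sup_{0\neq G\in\mc B_L}
\frac{\left(\int\sqrt w\,|kG|\,dk\right)^2}{\int|kG|^2\,\mc P_*^{-1}\,dk}\,.
\label{dual}
\ee

\medskip
Part (i) decides whether the spectrum can be pushed below a prescribed curve.
Part (ii) gives the lowest attainable value of any band power, for example a
CMB multipole computed with the full transfer function and a small-scale
cut-off. The first half of (i) is obvious, and the inequality ``$\geq$'' in
\eqref{dual} is that of Cauchy and Schwarz. The rest takes two steps.

\subsubsection{Deforming the past}

With $b=z'/z$, $p=f$ and $q=(f'-bf)/ik$, Eq.~\eqref{MS} becomes
\be
p'=bp+ikq\,,\qquad q'=-bq+ikp\,,\qquad p,q\sim e^{ikx}\quad(x\to\infty)\,.
\label{Dirac}
\ee
This is a Krein system, and we use the following theorem about it (see
\cite{Den}, in particular Theorem 12.1, where the independent variable is $2x$).
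The formula
\be
|p(0,k)|^{-2}=1+\int_{-\infty}^{\infty}\Phi(t)\,e^{ikt}\,dt
\label{Krein}
\ee
is a bijection between real $b\in L^1\cap L^2_{\rm loc}$ on the half line and
those real even $\Phi\in L^1\cap L^2_{\rm loc}$ for which the right-hand side
is strictly positive. Moreover, $b$ on $(0,L)$ and $\Phi$ on $(-2L,2L)$
determine each other.

Let $\omega_*$ belong to one extension. Let $\mc D$ be the space of Fourier
transforms of real, even, smooth functions with compact support outside
$[-2L,2L]$. If $d\in\mc D$ and $\omega_*+d>0$, the theorem provides a
coefficient $b$ which has the prescribed values on $(0,L)$ and gives
$\omega=\omega_*+d$. Approximate $b$ in $L^1$ by smooth, compactly supported
functions with the same values on $[0,L]$. Each of these defines an extension.
For real $k$ the propagator of \eqref{Dirac} at $b=0$ is unitary, so
Gr\"onwall's inequality shows that $p(0,k)$ converges uniformly in $k$. Hence
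\emph{every positive element of $\omega_*+\mc D$ is a uniform limit of the
$\omega$'s of extensions.}

\subsubsection{Duality}

Work in the space of real, even, continuous functions with a limit at infinity,
with the supremum norm. Let $\mc O$ be a nonempty open convex set of strictly
positive functions, closed under the addition of non-negative functions.
Suppose that $\mc O$ contains the $\omega$ of no extension. By the first step
it is then disjoint from $\omega_*+\mc D$.

The Hahn-Banach theorem gives a nonzero functional $\rho$ which vanishes on
$\mc D$ and satisfies $\rho(\omega)>\rho(\omega_*)$ on $\mc O$. It is positive,
because $\mc O$ is closed under adding non-negative functions. So $\rho$
consists of a finite, even, positive measure on the real line and a mass
$\rho_\infty\geq0$ at infinity. Since it vanishes on $\mc D$, the Fourier
transform of the measure is supported in $[-2L,2L]$. The measure thus has a
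non-negative integrable density of exponential type at most $2L$. By Akhiezer's
factorization theorem \cite{Boas}, such a density equals $|G|^2$ for some
$G\in\mc B_L$. Using $\omega_*(\infty)=1$ we arrive at
\be
\int|G|^2\omega\,dk+\rho_\infty\,\omega(\infty)>Q(G)+\rho_\infty
\qquad\text{for all }\omega\in\mc O\,,
\label{sep}
\ee
where $G$ and $\rho_\infty$ do not both vanish.

For (i), let $\mc O$ consist of the functions which exceed $\theta$ everywhere,
including at infinity. Putting $\omega=\theta+\varepsilon$ in \eqref{sep} and
letting $\varepsilon\to0$ gives $\int\theta|G|^2dk\geq Q(G)+\rho_\infty$. This
contradicts the hypothesis, so $\mc O$ contains an extension.

For (ii), put $W=k^2w/(4\pi^2z_e^2)$ and let $C_0>0$ be the infimum in
\eqref{dual}. The set $\mc O=\{\omega>0:\int(W/\omega)\,dk<C_0\}$ contains no
extension, so \eqref{sep} holds. Here $G\neq0$, since $\mc O$ contains
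functions with $\omega(\infty)<1$. Let $I=\int\sqrt W|G|\,dk$ and $s>I/C_0$.
The function $\omega=s\sqrt W/|G|+\varepsilon$ satisfies
\be
\int\frac{W}{\omega}\,dk<C_0\,,\qquad
\int|G|^2\omega\,dk=sI+\varepsilon\int|G|^2dk\,.
\ee
Truncate it from above, and then approximate it by continuous functions which
are at least $\varepsilon$ and tend to $\varepsilon$ at infinity. By dominated
convergence this changes both integrals arbitrarily little, so we may insert
the result in \eqref{sep}. Letting $\varepsilon\to0$ and $s\to I/C_0$ gives
$C_0\leq I^2/Q(G)$, which is the inequality ``$\leq$'' in \eqref{dual}.

\subsection{Magnitude and duration of the power loss}

\subsubsection{The optimum}

We can now find how deep a loss extending over the whole range $0<k<K$ can be.
The answer involves the largest eigenvalue of Slepian's concentration problem
for the Hankel transform \cite{Slep},
\be
\Lambda_\mu(c)=\sup_{\|\xi\|=1}\ \int_0^c
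\left|\int_0^1\sqrt{ks}\,J_\mu(ks)\,\xi(s)\,ds\right|^2dk\,,
\label{Lambda}
\ee
where the norm is that of $L^2(0,1)$. It increases continuously from $0$ to
$1$, and behaves as $(c/2)^{2\mu+2}/\Gamma(\mu+2)^2$ at small $c$.

\medskip
\noindent\textbf{Result III.} \emph{Let $c=KL$. Then}
\be
\sup_{0<k<K}\frac{\mc P(k)}{\Ps(k)}\geq
\begin{cases}\Lambda_\nu(c)&\text{\emph{in class A}},\\
\Lambda_{\nu-1}(c)&\text{\emph{in class B}}.\end{cases}
\label{opt}
\ee
\emph{Both constants are optimal. If $t$ exceeds the constant of either class,
then for all small enough $x_e$ that class contains a smooth regular history
with $\mc P<t\,\Ps$ on $(0,K]$.}

\medskip
Since $k^2/\Ps\propto|k|^{2\nu-1}$, define the concentration of $G\in\mc B_L$ as
\be
\mc C_K(G)=\frac{\int_{-K}^K|k|^{2\nu-1}|G|^2dk}{\int|k|^{2\nu-1}|G|^2dk}\,,
\ee
whenever the denominator is finite. By the Paley-Wiener theorem for the Hankel
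transform \cite{Grif}, the even and the odd functions of this kind are exactly
those given for $k>0$ by
\be
k^{\nu-\frac12}G(k)=\int_0^L\sqrt{kx}\,J_\mu(kx)\,\xi(x)\,dx\,,\qquad
\xi\in L^2(0,L)\,,
\ee
with $\mu=\nu-1$ and $\mu=\nu$ respectively. The Hankel transform is unitary, so
the supremum of $\mc C_K$ is $\Lambda_{\nu-1}(c)$ over even functions and
$\Lambda_\nu(c)$ over odd ones. If $\mc P\leq t\,\Ps$ on $(0,K)$, then
\eqref{master} gives $\mc C_K(G)\leq t$ for every allowed $G$. This proves
\eqref{opt}.

For optimality we need to know that other test functions do no better. The even
and odd parts of $G$ are orthogonal in both integrals of $\mc C_K$. Also, if
$G(0)=0$ then $G/k\in\mc B_L$ is more concentrated than $G$, because $1/k^2$ is
larger inside $(-K,K)$ than outside. Division by $k$ maps odd functions to even
ones, and even functions vanishing at the origin to odd ones. Therefore
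\be
\sup_G\,\mc C_K(G)=\Lambda_{\nu-1}(c)\,,\qquad
\sup_{G(0)=0}\mc C_K(G)=\Lambda_\nu(c)\,.
\label{sups}
\ee

Choose $K'>K$ such that $t$ still exceeds the relevant constant at $K'L$. Let
$0\leq\chi\leq1$ be even and continuous, equal to $1$ for $|k|\leq K$ and to $0$
for $|k|\geq K'$. Take $z=z_\beta$ on $[0,L]$, with $\beta=0$ in class B and
$\beta>0$ in class A. By \eqref{sumB} and \eqref{zbeta},
\be
4\pi^2z_e^2\,Q(G)=\int\frac{k^2|G|^2}{\mc P_\nu}\,dk+4\pi^3\beta\,|G(0)|^2\,.
\ee
Apply Result II(i) with $\theta=k^2\chi/(4\pi^2z_e^2\,t\,\Ps)$, holding $\mc A$
fixed. It gives the history we want provided that $Q(G)>\int\theta|G|^2dk$ for
all $G\neq0$. We claim this is so for small $x_e$ and, in class A, large $\beta$.

If not, there is a sequence $x_e\to0$, with $\beta\to\infty$ in class A, and
functions $G_j$ such that
\be
\int\chi\,|k|^{2\nu-1}|G_j|^2dk=t\,,\qquad
\mc A\int\frac{k^2|G_j|^2}{\mc P_\nu}\,dk+4\pi^3\mc A\,\beta\,|G_j(0)|^2\leq1\,.
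\ee
By \eqref{mono} the weights $k^2/\mc P_\nu$ have a common positive lower bound
on $|k|>K$. A band-limited function has at least the fraction
$1-\lambda_0(KL)>0$ of its squared norm in this region \cite{SP}. The $G_j$ are
therefore bounded in $\mc B_L$, and a subsequence converges locally uniformly
to some $G\in\mc B_L$. Fatou's lemma gives $\int|k|^{2\nu-1}|G|^2dk\leq1$, so
$\mc C_{K'}(G)\geq t$. In class A we also have $G(0)=0$. This contradicts
\eqref{sups} and completes the proof.

\subsubsection{The scale-invariant case}

For $\nu=3/2$ the kernel of $\Lambda_{\nu-1}$ is $\sqrt{2/\pi}\,\sin ks$. Hence
$\Lambda_{1/2}=\lambda_1$, and we obtain \eqref{main}. In class A the function
$g=kG$ runs over the even elements of $\mc B_L$ which vanish at the origin. One
of these is a combination of the two leading even prolate functions, so
$\Lambda_{3/2}\geq\lambda_2$. Table~\ref{tab} shows the resulting limits.

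\begin{table}[h]
\begin{tabular}{l|ccccc}
$K/k_0$&1&2&4&6&8\\ \hline
class B, exact optimum $1-\lambda_1$\ &\ 93.7\%\ &\ 64.4\%\ &\ 8.8\%\ &
\ 0.39\%\ &\ 0.012\%\\
class A, upper bound $1-\lambda_2$&99.9\%&96.4\%&48.1\%&6.0\%&0.30\%
\end{tabular}
\caption{The largest fractional loss that all modes $k<K$ can share, for
$n_s=1$. The eigenvalues are those tabulated in \cite{SP,SS}.}
\label{tab}
\end{table}

Simple histories can be far from optimal. If $z$ is constant before the onset,
matching gives the spectrum of Danielsson's vacuum \cite{Dan},
$\mc P/\Ps=1-\sin(2y)/y+\sin^2(y)/y^2$ with $y=k/k_0$. This has already
recovered to $0.80$ at $k=k_0$. A nearly optimal history with the same last
stage keeps the ratio below $0.063$ for all $k\leq k_0$.

\subsubsection{Corrections to the last stage}
\label{sec:sigma}

In an actual model $U$ is only close to $U_\nu$. Suppose that
\be
\sigma\equiv\int_0^Lx\,|U-U_\nu|\,dx<\ln2\,.
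\label{sigma}
\ee
Compare with the auxiliary background which has the true $U$ on $[0,L]$ and
$U_\nu$ before. Its mode function is $f_2=f_\nu\psi$, where
\be
\psi(x)=1+\int_x^Ldy\,(U-U_\nu)(y)\,\psi(y)\int_x^y
\frac{f_\nu(y)^2}{f_\nu(s)^2}\,ds\,.
\ee
For real $k$ the inner integral has modulus at most $y$, by \eqref{mono}.
Iteration then gives $|\psi(0)-1|\leq e^\sigma-1$, so that
$\mc P_2\geq(2-e^\sigma)^2\,\Ps$. The estimate is uniform as $k\to0$, which
shows that $m_2$ is bounded near the origin.

There are no bound states either \cite{Barg}. Indeed, any $v$ with $v(0)=0$
obeys $|v(x)|^2\leq x\int|v'|^2$, so that
$\int_0^L|U-U_\nu||v|^2\leq\sigma\int|v'|^2$, while $\sigma<1$ and $U_\nu>0$.
Eq.~\eqref{sumA} therefore applies, and every history satisfying \eqref{sigma}
obeys
\be
\sup_{0<k<K}\frac{\mc P(k)}{\Ps(k)}\geq(2-e^\sigma)^2\,\Lambda_\nu(KL)\,.
\label{robust}
\ee

\subsection{The low multipoles}

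Eq.~\eqref{dual} gives the optimum for each $C_\ell$ in variational form. A
closed-form bound follows in the Sachs-Wolfe approximation with $n_s=1$. Let
$T=\mc P/\Ps$ be the frozen ratio and $r_\star$ the distance to last
scattering. Then $C_\ell\propto\int_0^\infty h^2\,T\,dk$, where
$h=J_\alpha(kr_\star)/k$ and $\alpha=\ell+\frac12$.

For any real $g=kG$ of definite parity allowed in \eqref{master}, the
Cauchy-Schwarz inequality gives
\be
\left(\int_0^\infty hg\,dk\right)^2\leq\int_0^\infty h^2\,T\,dk\,
\int_0^\infty g^2\,dk\,.
\ee
In class B we may take for $g$ the sine transform of any function on $(0,L)$.
In class A we may take the cosine transform of any function on $(0,L)$ with
zero mean. Choosing $g$ to be the orthogonal projection of $h$ on these spaces,
we find that $1-C_\ell/C_\ell^{\rm sr}$ is at most the fraction of $\|h\|^2$
lost in the projection.

The transforms of $h$ are elementary \cite{Watson}. For $x=r_\star\cosh u$,
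\be
S(x)\equiv\alpha\!\int_0^\infty\! h\sin kx\,dk=\sin\frac{\pi\alpha}{2}\,
e^{-\alpha u}\,,\qquad
C(x)\equiv\alpha\!\int_0^\infty\! h\cos kx\,dk=\cos\frac{\pi\alpha}{2}\,
e^{-\alpha u}\,.
\ee
On the whole half line both have squared norm $2\alpha^2r_\star/(4\alpha^2-1)$,
and $\int_0^\infty C\,dx=0$ because $h(0)=0$. Let $L=r_\star\cosh u\geq r_\star$.
The squared norm lost by restricting to $(0,L)$ is
\be
\int_L^\infty S^2dx=\int_L^\infty C^2dx=\frac{r_\star}{2}\,e^{-2\alpha u}\,
\frac{\cosh u+2\alpha\sinh u}{4\alpha^2-1}\,.
\ee
Removing the mean of $C$ costs a further $L^{-1}(\int_L^\infty C\,dx)^2$. For
$\ell\geq2$ we thus obtain
\be
1-\frac{C_\ell}{C_\ell^{\rm sr}}\leq\frac{e^{-2\alpha u}}{4\alpha^2}
\left[\cosh u+2\alpha\sinh u
+\frac{(4\alpha^2-1)(\cosh u+\alpha\sinh u)^2}{(\alpha^2-1)^2\cosh u}\right]
\label{Cl}
\ee
in class A. In class B the last term is absent.

At $k_0r_\star=1$ the class B limit is simply $1/(2\ell+1)^2$. The quadrupole
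can then lose at most $4\%$ in class B and $7.5\%$ in class A. At
$k_0r_\star=\frac12$ the class A limit has fallen to $0.16\%$.

\subsection{Consequences for Fibre Inflation}

Eq.~\eqref{robust} refers to the trajectory only after the onset, through the
single integral \eqref{sigma}. It holds for all $n$ and $\delta$ in \eqref{V},
on both sides of $n_c$, and for all initial values of the field and its
velocity, as long as the onset is chosen so that $\sigma<\ln2$. It is also
unaffected by unknown string corrections which matter only higher up the wall,
provided that the single-field description holds there. The remaining
statements in this subsection use leading-order estimates and are not meant as
exact results.

By \eqref{U}, the kinetic energy remaining at the onset contributes to $\sigma$
an amount of order $\epsilon$. The running of the tilt below the inflection
point contributes at most of order $(3+2n)(\Delta N/N)^2$, where $\Delta N$ is
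the number of e-foldings between the onset and $\tau_e$. About five e-foldings
suffice to freeze the modes of Table~\ref{tab}. For the examples of \cite{CDD}
we therefore expect $\sigma$ to be a few per cent. The corresponding allowance
of about $2\sigma$ covers the gradual loss caused by the slope of the wall
during slow-roll \cite{PW,BHS}.

Any loss beyond this allowance is tied to the time of the onset. A deficit of
$10\%$ on all scales $k<30/r_\star$ requires $k_0r_\star>5$ in class A and
$k_0r_\star>7.5$ in class B, by Table~\ref{tab}. For $k_0r_\star<1$,
Eq.~\eqref{Cl} leaves little effect even on the quadrupole. The whole range
$1<k_0r_\star<30$ spans $3.4$ e-foldings. If the onset is identified with the
inflection point, \eqref{Ngs} with $N\simeq55$ turns this into
\be
\frac{\Delta g_s}{g_s}\simeq\frac{3.4}{k_2N}\simeq5\%\text{ to }7\%
\qquad(0\leq n\leq2)\,.
\ee
Ref.~\cite{CDD} argued that naturalness of $g_s$ favours the smallest viable
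$N$. For a sharp feature to be visible, this preference has to fix $g_s$ to
about this accuracy. Steepening the wall cannot extend the range to earlier
onsets.

\section{Discussion}
\label{sec:disc}

The last stage of inflation produces fluctuations which no earlier stage can
remove. We have made this statement exact. The last stage fixes the
band-limited moments of $1/\mc P$, and the spectrum can be lowered in any way
compatible with them. The magnitude and duration of the power loss, which
earlier work computed model by model, obey the optimal relation \eqref{opt}.
The lowest attainable band powers are given by \eqref{dual}.

The results concern the linear perturbations of one field in a flat universe,
and they depend on the initial state. This dependence is unavoidable, since a
suitably squeezed state can make any single mode as small as one likes. For a
state with Bogoliubov coefficient $|\beta_k|=\sinh s_k$ relative to our vacuum,
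the spectrum is at least $e^{-2s_k}$ times the vacuum one. Eqs.~\eqref{master},
\eqref{opt} and \eqref{robust} then hold with $\mc P$ replaced by
$e^{2s_k}\mc P$. The Hankel state imposed after a kinetic singularity in
\cite{CPKL,JEI} is covered only in this weaker sense.

Optimality is meant among canonical scalar potentials with the given scalar
dynamics in the last stage. Our proof shows that nearly optimal potentials
exist but does not give them in closed form, and it may require a tensor
amplitude smaller than that of Fibre Inflation. We do not claim that \eqref{V},
or any known compactification, saturates the bounds. Nor do we claim that the
closed form \eqref{Cl} is optimal; it also neglects the tilt and the integrated
Sachs-Wolfe effect, both of which can be included in \eqref{dual}. It would be
interesting to learn how much of the gap between an exponential wall and the
optimum can be closed by the corrections available in string theory.

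\end{document}
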